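\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\AA{{\mathbb A}}
\def\C{{\mathbb C}}
\def\CC{{\mathcal C}}
\def\Z{{\mathbb Z}}
\def\ttf{{\tt f}}
\def\ttg{{\tt g}}
\def\tth{{\tt h}}
\def\ttq{{\tt q}}
\def\ttF{{\tt F}}
\def\ttG{{\tt G}}
\def\ttH{{\tt H}}
\def\ttP{{\tt P}}
\def\ttX{{\tt X}}
\def\ord{\operatorname{ord}}
\def\lm{\operatorname{lm}}

\begin{document}

\title[Coherent pullbacks via subtraction-free expressions]
{Coherent pullback of generalized cluster structures via subtraction-free expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gekhtman, Shapiro and Vainshtein on the existence of a coherent pullback of a regular generalized cluster structure. Since mutations involve no subtraction, every exchange relation can be tested directly in the initial seed, and the hypothesis of the theorem does not have to be carried from seed to seed. The same proof works under a strictly weaker hypothesis.
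\end{abstract}

\maketitle

\section{Introduction}

Regular pullbacks were introduced by Gekhtman, Shapiro and Vainshtein~\cite{GSVpull} in the course of their work on cluster structures compatible with Poisson brackets on Lie groups, cf.~\cite{GSVbirat}. One pulls the variables of a regular (generalized) cluster structure back along a dominant rational map and discards the powers of certain distinguished polynomials, which become frozen variables. The pullback is \emph{coherent\/} if the resulting clusters are algebraically independent and satisfy the exchange relations obtained by clearing denominators. This is a condition on all seeds. The main theorem of~\cite{GSVpull} derives it from a condition on the initial one: on the zero set of each distinguished polynomial, the other variables should stay algebraically independent.

The original proof, the only one known to us, is an induction over seeds that alternates two steps. The hypothesis in a seed gives the required exchange relations in that seed, and these relations carry the hypothesis to the adjacent seeds, see~\cite[Lemmas~3.2 and~3.3]{GSVpull}. We show that this induction can be dropped.

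The idea is already visible when there is a single distinguished polynomial $\tth$. An exchange relation $ff'=T_0+\dots+T_d$ violates coherence when the leading terms of the pullbacks of $T_0,\dots,T_d$ along $\{\tth=0\}$ cancel. Multiplication by a common factor does not affect this cancellation, and a suitable factor turns every $T_a$ into a sum of monomials in the \emph{initial\/} variables. A cancellation therefore gives a polynomial relation between the leading terms of the initial variables. The relation is nontrivial because its coefficients are positive, and this contradicts the hypothesis.

The underlying principle, that leading terms of subtraction-free expressions do not cancel, is classical. See~\cite[Section~2.1]{BFZpar} and, for cluster algebras, the tropical valuations of~\cite[Section~7]{BFZ}. Closest to our setting are the works of Fraser~\cite{Fraser}, who studies rescalings of cluster variables by frozen monomials via semifield homomorphisms, and of Francone~\cite{Francone}, who lifts ordinary cluster structures using pole orders along divisors and observes that the valuation attached to a frozen variable is tropical. Our contribution is to notice that this principle replaces the induction in~\cite{GSVpull}. No result of these papers is used in the proofs.

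Section~\ref{prelim} contains the definitions, and Section~\ref{main} the theorem and its proof. In Section~\ref{posit}, which is not needed for that proof, we weaken the hypothesis and comment on exchange relations with arbitrary coefficients.

\section{General setting}\label{prelim}

We work in the setting of~\cite[Section~2]{GSVpull}. Let $V\subseteq\AA^s$ be the complement of the zero sets of distinct irreducible polynomials $G=\{g_i\}_{i\in I}$ in $y_1,\dots,y_s$. Let $\CC$ be a regular (generalized) cluster structure on $V$ in which all $g_i$ are frozen. The cluster of a seed $\Sigma$ is written as $F^\Sigma\cup G=\{f_l^\Sigma\}_{l=1}^s$, and the superscript is omitted for the initial seed. Each cluster consists of algebraically independent regular functions on $V$, and all clusters generate the same field. Seeds adjacent in direction $m$ are related by
\begin{equation}\label{exch}
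f_m^\Sigma f_m^{\Sigma'}=P=T_0+\dots+T_d,
\end{equation}
where every $T_a$ is a monomial in $f_l^\Sigma$, $l\ne m$, and $g_i^{\pm1}$, $i\in I$. This includes the generalized case, since exchange coefficients are monomials in frozen variables, see~\cite[Section~2.1]{GSVdouble}. The exponents in $T_a$ will play no role.

Let $\Psi\colon\AA^r\dashrightarrow\AA^s$ be a dominant rational map, and let $\ttH=\{\tth_j\}_{j\in J}$ be $r-s$ irreducible algebraically independent polynomials in $x_1,\dots,x_r$ such that the denominator of each $\Psi^*y_l$ is a monomial in $\ttH$. Put $K=I\sqcup J$. For a nonzero rational function $f$ on $\AA^s$, define the vector $\lambda(f)\in\Z^K$ of its pole orders by
\[
\lambda_i(f)=-\ord_{g_i}f,\quad i\in I,\qquad\quad
\lambda_j(f)=-\ord_{\tth_j}\Psi^*f,\quad j\in J.
\]
Inequalities and maxima of vectors are understood componentwise. Since $g_i$ and $\tth_j$ are irreducible and $\Psi^*$ is an embedding of fields,
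\begin{equation}\label{val}
\lambda(ff')=\lambda(f)+\lambda(f'),\qquad
\lambda\Bigl(\sum_a\varphi_a\Bigr)\le\max_a\lambda(\varphi_a)
\end{equation}
whenever all arguments of $\lambda$ are nonzero.

Denote by $\ttg_i$ the polynomial obtained from $\Psi^*g_i$ by removing all factors $\tth_j^{\pm1}$, and put $\ttG=\{\ttg_i\}_{i\in I}$. The \emph{distinguished\/} polynomials are $\{\ttq_k\}_{k\in K}=\ttG\cup\ttH$. We write $\ttq^\mu=\prod_{k\in K}\ttq_k^{\mu_k}$ for $\mu\in\Z^K$. Given a nonzero regular function $f$ on $V$, remove from it all factors $g_i^{\pm1}$, apply $\Psi^*$, and then remove all factors $\tth_j^{\pm1}$. The result is a polynomial $N(f)\in\C[x_1,\dots,x_r]$, the \emph{numerator\/} of $f$. By construction,
\begin{equation}\label{num}
\Psi^*f=N(f)\,\ttq^{-\lambda(f)},\qquad N(ff')=N(f)N(f'),\qquad N(g_i)=1.
\end{equation}
Let $\widehat\ttF^\Sigma$ consist of the numerators $\hat\ttf_l^\Sigma=N(f_l^\Sigma)$ for $f_l^\Sigma\in F^\Sigma$, and let
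\[
\ttX^\Sigma=\widehat\ttF^\Sigma\cup\ttG\cup\ttH .
\]
This is a family of $r$ polynomials on $\AA^r$.

To pull back~\eqref{exch}, put $\Lambda(P)=\max_a\lambda(T_a)$. By~\eqref{num},
\[
\Psi^*P=\tilde\ttP\,\ttq^{-\Lambda(P)},\qquad
\tilde\ttP=\sum_{a=0}^d N(T_a)\,\ttq^{\Lambda(P)-\lambda(T_a)}.
\]
Each $N(T_a)$ is a monomial in $\widehat\ttF^\Sigma$. Hence $\tilde\ttP$, read as a formal expression in $\ttX^\Sigma$, is a polynomial divisible by none of the variables $\ttq_k$; this is the normalization that defines $\tilde\ttP$ and $\Lambda(P)$ in~\cite[(2.4)]{GSVpull}. Relation~\eqref{exch} becomes
\begin{equation}\label{M}
\hat\ttf_m^\Sigma\hat\ttf_m^{\Sigma'}=M\tilde\ttP,\qquad
M=\ttq^{\lambda(f_m^\Sigma)+\lambda(f_m^{\Sigma'})-\Lambda(P)}=\ttq^{\lambda(P)-\Lambda(P)}.
\end{equation}
The structure $\CC$ has a \emph{coherent pullback\/} if $M=1$ for every exchange relation and $\ttX^\Sigma$ is algebraically independent on $\AA^r$ for every seed $\Sigma$.

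\section{Existence of a coherent pullback}\label{main}

A family of functions is \emph{algebraically independent on\/} $W\subseteq\AA^r$ if no nonzero polynomial in these functions vanishes identically on $W$. The following statement is~\cite[Theorem~3.1]{GSVpull}.

\begin{theorem}\label{maintheo}
Let $\CC$ be a regular (generalized) cluster structure on $V$, and let $\ttX=\widehat\ttF\cup\ttG\cup\ttH$ correspond to its initial seed. Assume that $\ttX\setminus\{\ttq_k\}$ is algebraically independent on $\{\ttq_k=0\}$ for every $k\in K$. Then $\CC$ has a coherent pullback.
\end{theorem}

\begin{proof}
By a \emph{positive polynomial\/} we mean a nonempty sum of monomials in the initial cluster $F\cup G$, with repetitions allowed. Positive polynomials are nonzero, and the set of their ratios is closed under addition, multiplication and division. Mutations use no other operations, so every cluster variable is such a ratio.

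Take any exchange relation~\eqref{exch} and bring its terms to a common denominator. This gives a positive polynomial $B$ such that $BT_a=\sum_b U_{ab}$ for all $a$, where $U_{ab}$ are monomials in $F\cup G$. Put $\mu=\max_{a,b}\lambda(U_{ab})$. By~\eqref{val},
\begin{equation}\label{squeeze}
\lambda(BP)\le\max_a\lambda(BT_a)\le\mu .
\end{equation}
Applying $\Psi^*$ to $BP=\sum_{a,b}U_{ab}$ and multiplying by $\ttq^\mu$, we get
\begin{equation}\label{key}
N(BP)\,\ttq^{\mu-\lambda(BP)}=\sum_{a,b}N(U_{ab})\,\ttq^{\mu-\lambda(U_{ab})}.
\end{equation}
Fix $k\in K$. Each $N(U_{ab})$ is a monomial in $\widehat\ttF$, so the right hand side is a sum of monomials in $\ttX$. By the choice of $\mu$, at least one of them does not contain $\ttq_k$. Its restriction to $\{\ttq_k=0\}$ is thus a nonempty sum of monomials in $\ttX\setminus\{\ttq_k\}$, and by the assumption it does not vanish identically. On the left hand side, $N(BP)$ is a polynomial and all exponents are nonnegative, so the exponent of $\ttq_k$ must be zero. Consequently, $\mu=\lambda(BP)$, and both inequalities in~\eqref{squeeze} are equalities. Subtracting $\lambda(B)$ in the first one gives $\lambda(P)=\Lambda(P)$, that is, $M=1$.

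We turn to algebraic independence. By~\eqref{num} and the definition of $\ttg_i$, the $r$ functions in $\ttX^\Sigma$ generate the same field as $\Psi^*(F^\Sigma\cup G)\cup\ttH$. This field does not depend on $\Sigma$, so it suffices to treat $\ttX$. If $K=\varnothing$, then $\ttX=\Psi^*F$ is independent because $\Psi$ is dominant. Otherwise pick $k\in K$. A nontrivial relation for $\ttX$, divided by the largest possible power of the variable $\ttq_k$, would restrict to a nontrivial relation for $\ttX\setminus\{\ttq_k\}$ on $\{\ttq_k=0\}$, contrary to the assumption.
\end{proof}

\begin{remark}
(i) Obtaining a forbidden relation by setting $\ttq_k=0$ is also the way the hypothesis is used in~\cite{GSVpull}. There this is done in every seed, which is why the hypothesis has to be shown invariant under mutations. Here it is done in the initial seed only.

(ii) We did not assume that the polynomials $\ttg_i$ are irreducible. Nor did we use that the numerators of cluster variables are not divisible by any $\ttq_k$, which is part of the setup in~\cite{GSVpull}. This property follows from the proof, since $N(BP)=N(B)\hat\ttf_m^\Sigma\hat\ttf_m^{\Sigma'}$ does not vanish identically on $\{\ttq_k=0\}$. For frozen variables in $F$ it is immediate from the hypothesis.
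\end{remark}

\section{The role of positivity}\label{posit}

The proof above establishes a stronger statement.

\begin{theorem}\label{postheo}
Assume that $\ttX$ is algebraically independent on $\AA^r$, and that for every $k\in K$ no nonempty sum of monomials in $\ttX\setminus\{\ttq_k\}$, with repetitions allowed, vanishes identically on $\{\ttq_k=0\}$. Then $\CC$ has a coherent pullback. The second assumption holds, in particular, if each $\{\ttq_k=0\}$ contains a point at which all functions in $\ttX\setminus\{\ttq_k\}$ are real and positive.
\end{theorem}

\begin{proof}
The two assumptions are the only consequences of the hypothesis of Theorem~\ref{maintheo} that were used in its proof. The last claim follows by evaluating a sum of monomials at the given point.
\end{proof}

The next example shows that Theorem~\ref{postheo} is strictly more general than Theorem~\ref{maintheo}.

\begin{example}
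Consider the data of~\cite[Example~3.4]{GSVpull}. Here $V=\AA^3$, the initial cluster is $(y_1,\ y_1^2+y_1y_2-y_3,\ y_3)$, and the only exchange relation is $f_1f_1'=f_2+f_3$. The map is $\Psi(x_1,\dots,x_4)=(x_1,x_2x_4,x_3x_4)$, and $\tth=x_4$. The numerators are
\[
\hat\ttf_1=x_1,\qquad \hat\ttf_2=x_1^2+x_1x_2x_4-x_3x_4,\qquad \hat\ttf_3=x_3 .
\]
Theorem~\ref{maintheo} does not apply, since $\hat\ttf_2-\hat\ttf_1^2$ vanishes on $\{\tth=0\}$, and in~\cite{GSVpull} coherence is checked by a direct computation. However, the numerators together with $\tth$ generate $\C(x_1,\dots,x_4)$, and all three equal~$1$ at the point $(1,0,1,0)\in\{\tth=0\}$. So coherence follows from Theorem~\ref{postheo}.
\end{example}

\begin{remark}
The argument in~\cite{GSVpull} is insensitive to signs, so it would also apply if the definition of a cluster structure were relaxed to allow arbitrary nonzero complex coefficients at distinct monomials $T_a$ in~\eqref{exch}. For completeness, we prove Theorem~\ref{maintheo} in this situation as well. Positivity is replaced by leading monomials, in the spirit of the $\mathbf g$-vectors of~\cite{FZ}.

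Let $S$ be any nonzero polynomial in $F\cup G$. Distinct monomials $U$ of $S$ give distinct monomials in $\ttX$ in the analog of~\eqref{key} for $S$. Indeed, $N(U)$ records the exponents of $F$ in $U$, and then $\lambda_i(U)$, $i\in I$, determine the exponents of $G$. Hence the argument following~\eqref{key} yields $\lambda(S)=\max_U\lambda(U)$.

Fix $k\in K$ and order Laurent monomials in $F\cup G$ by $\lambda_k$, breaking ties lexicographically. Extend the leading monomial $\lm$ multiplicatively to nonzero rational functions, so that $\lambda_k(f)=\lambda_k(\lm f)$. Suppose that the monomials $\lm f_l^\Sigma$ are multiplicatively independent, as they are in the initial seed. Then the $\lm T_a$ are distinct, so $\lm P$ is the largest of them, say $\lm T_c$. Therefore $\lambda_k(P)=\Lambda_k(P)$ and $\lm f_m^{\Sigma'}=\lm T_c/\lm f_m^\Sigma$. Since $T_c$ does not involve $f_m^\Sigma$, multiplicative independence passes to $\Sigma'$. Thus $M=1$ in all seeds, and the proof of algebraic independence is unchanged.
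\end{remark}

\end{document}
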